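\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{\vspace{-1cm} Sperner's Theorem and the Distribution of Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\card}[1]{\left| #1 \right|}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
The theorems of Sperner and Erd\H{o}s say that a family of subsets of $[n]$ larger than the $k-1$ middle levels contains a $k$-chain, and Kleitman and Samotij determined how many $k$-chains it must contain. Das, Gan and Sudakov raised the local version of the problem: must some \emph{single set} lie in many chains?

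Let $M = \binom{n}{\floor{n/2}}$. We show that for $d \le n/2$ the largest family in which every set is comparable to at most $d$ others has size $\big(\frac{n}{n-d} - O(d^{7/8}/n)\big)M$. Thus $2$-chains can be spread almost perfectly evenly. For $k \ge 3$ we determine the order of magnitude for all families up to the size of the $k$ middle levels, and we find a phase transition. When the number $t$ of extra sets satisfies $M/n \ll t \ll M$, an asymptotically minimal number of $k$-chains can be spread evenly if and only if $t \ll M/\sqrt{n}$.
\end{abstract}

\section{Introduction} \label{sec:introduction}

A \emph{$k$-chain} is a collection of $k$ distinct sets $F_1 \subset F_2 \subset \hdots \subset F_k$. Once a family of subsets of $[n]$ is too large to avoid $k$-chains, one can ask how many it contains, and also how they are distributed. The first question has been answered completely. This paper is about the second.

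Write $M_k$ for the total size of the $k$ middle levels of the hypercube, and $M = M_1$. For a family $\cF$, let $\Delta_k(\cF)$ be the largest number of $k$-chains of $\cF$ that contain a common set. We study $\Delta_k(n,t)$, the minimum of $\Delta_k(\cF)$ over all families of $M_{k-1} + t$ subsets of $[n]$.

\subsection{Background}

Sperner \cite{sperner} proved that a family without $2$-chains has at most $M$ sets, and Erd\H{o}s \cite{erd45} that a family without $k$-chains has at most $M_{k-1}$. Kleitman \cite{kleitman} showed that among families of a given size, the number of $2$-chains is smallest when the sets are as close to the middle as possible, and he conjectured the same for $k$-chains. After progress by Das, Gan and Sudakov \cite{dgs}, by Dove, Griggs, Kang and Sereni \cite{dove} and by Balogh and Wagner \cite{bw}, the conjecture was proved by Samotij \cite{samotij}. We need only the following case, which is sharp for $t \le M_k - M_{k-1}$.

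\begin{THM}[\cite{kleitman} for $k=2$, \cite{dgs, dove} in general] \label{thm:count}
A family of $M_{k-1} + t$ subsets of $[n]$ contains at least $t \binom{\floor{(n+k)/2}}{k-1} (k-1)!$ $k$-chains.
\end{THM}

In other settings, the copies of a forbidden configuration are forced to cluster. A graph with more than $n^2/4$ edges has an edge in at least $n/6$ triangles, as conjectured by Erd\H{o}s and proved by Edwards and by Khad\v{z}iivanov and Nikiforov (see \cite{bn}). Huang \cite{huang}, settling a problem of Chung, F\"uredi, Graham and Seymour \cite{chung}, showed that more than half of the vertices of the hypercube always induce a vertex of degree at least $\sqrt{n}$. In both cases the maximum far exceeds what counting guarantees.

Das, Gan and Sudakov \cite[Section 5]{dgs} asked whether a family larger than Sperner's bound must likewise have a set in many $2$-chains. They observed that this fails at the very start. For odd $n$, take the middle level of $[n-1]$ and let the last element be present or absent freely. This gives $(1 + \frac1n)M$ sets, each in just one $2$-chain, and it is optimal by a theorem of Katona and Tarj\'an \cite{kattar}. The example does not scale well, however. With $g$ free elements, as in the work of Galliano and Kang \cite{gk} on the components of the comparability graph, each set lies in $2^g - 1$ $2$-chains, while only about $gM/(2n)$ sets are gained.

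Two other lines of work are close to ours. Gerbner, Methuku, Nagy, Patk\'os and Vizer \cite{gmnpv} counted containments in families with bounded numbers of subsets and supersets. Zhan, Lu and Zhao \cite{zlz} studied the second-order term for fork-free families, in which only the number of supersets is restricted.

\subsection{Our results}

Our first theorem shows that for $2$-chains there is essentially no clustering anywhere between one and two levels.

\begin{THM} \label{thm:2chains}
For $1 \le d \le n/2$, the largest family of subsets of $[n]$ in which every set is comparable to at most $d$ others has size
\[ \left( \frac{n}{n-d} - O\!\left( \frac{d^{7/8}}{n} \right) \right) M. \]
\end{THM}

It follows that $\Delta_2(n,t) = (1+o(1)) \frac{tn}{M+t}$ whenever $M/n \ll t \le M_2 - M$. This is the average forced by Kleitman's theorem. By contrast, when $t \ll M$ the sets of a family placed as close to the middle as possible can lie in about $n/2$ $2$-chains.

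For longer chains the picture is different. A single extra set already forces polynomially many $k$-chains through one set, although the average may be exponentially small.

\begin{THM} \label{thm:order}
Fix $k \ge 3$. For $1 \le t \le M_k - M_{k-1}$ we have
\[ \Delta_k(n,t) = \Theta\!\left( n^{k-2} + \frac{t}{M}\, n^{k-1} \right), \]
and always $\Delta_k(n,t) \ge (1-o(1)) (n/2)^{k-2}$.
\end{THM}

For $t \ll M$, Theorem \ref{thm:count} shows that the average set lies in at least $(1-o(1)) A_k(n,t)$ $k$-chains, where
\[ A_k(n,t) = \frac{k}{k-1} \cdot \frac{t}{M} \left( \frac{n}{2} \right)^{k-1}. \]
By Theorem \ref{thm:order}, the maximum is much larger than this when $t \ll M/n$. Above that range there is a second transition, which has no counterpart for $k = 2$.

\begin{THM} \label{thm:transition}
Fix $k \ge 3$.
\begin{enumerate}
	\item[(a)] If $M/n \ll t \ll M/\sqrt{n}$, then $\Delta_k(n,t) = (1+o(1)) A_k(n,t)$.
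	\item[(b)] For every $c > 0$ there is $\delta > 0$ such that $\Delta_k(n,t) \ge (1+\delta) A_k(n,t)$ whenever $n$ is large and $cM/\sqrt{n} \le t \le \delta M$.
\end{enumerate}
\end{THM}

Our constructions share with those of \cite{kattar, gk, zlz} the idea of adjusting the size of a set according to its trace on a fixed part of the ground set. The new ingredient is the function that makes the adjustment. The lower bounds use Lubell's method \cite{lubell} of random maximal chains, as in \cite{dgs}.

\subsection{Outline and notation}

We prove Theorem \ref{thm:2chains} in Section \ref{sec:2chains}, and Theorems \ref{thm:order} and \ref{thm:transition}(a) in Section \ref{sec:kchains}. Section \ref{sec:larger} is devoted to Theorem \ref{thm:transition}(b), and Section \ref{sec:conclusion} lists what remains open. A technical proposition used in the constructions is proved in Appendix \ref{app:rounding}.

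\medskip

We put $h = n/2$, and write $X + i$ and $X - j$ for adding and removing an element. An \emph{edge} is a pair $(X, X+i)$. Its \emph{direction} is $i$, and its \emph{lower} and \emph{upper ends} are $X$ and $X+i$. A chain is \emph{saturated}, or a \emph{path}, if its consecutive sets form edges. A set $X$ is \emph{central} if $\card{\card{X} - h} \le n^{2/3}$.

Throughout, $\cC$ is a uniformly random maximal chain. The \emph{weight} $w(\sigma)$ of a set or chain $\sigma$ is the probability that $\cC$ contains it, and the weight of a collection is the sum of the weights of its members. The \emph{extension} of $\sigma$ is $\cC$ conditioned on containing $\sigma$. Its parts below and above $\sigma$ are independent. Given a family $\cF$, we put $N = \card{\cF \cap \cC}$, so that $w(\cF) = \EE N$. Implied constants may depend on $k$.

\section{Distributing $2$-chains} \label{sec:2chains}

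The middle level is a level set of the function $\card{X}$, which grows by one along every edge. To obtain a larger family we slow this function down, making it stand still along about $d$ edges at every set, but never along two consecutive edges. The following proposition provides the correction term.

\begin{PROP} \label{prop:rounding}
Let $d$ be sufficiently large, $n \ge 2d$ and $z = \floor{d^{7/16}}$. There is a function $\Psi : 2^{[n]} \to \mathbb{Z} \cap [-z,z]$ with the following properties.
\begin{enumerate}
	\item $\Psi(X)$ depends only on $X \cap J$, for some set $J$ with $\card{J} \le d^2$.
	\item Along any edge, $\Psi$ increases by at most $1$. Call the edge \emph{rising} if $\Psi$ increases, and \emph{falling} if it decreases.
	\item Every set is the lower end of at most $d$ rising edges, and the upper end of at most $d$.
	\item Call a set \emph{typical} if it lies in no falling edge and both numbers in Property 3 are at least $d - d^{7/8}$. The atypical sets $X$ with $\card{\card{X} - h} \le 0.6z$ have total weight at most $d^{-2}$.
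\end{enumerate}
\end{PROP}

For a fixed integer $q \ge 2$, define
\[ \Xi(X) = q \left( \card{X} - \floor{h} \right) - \Psi(X). \]
This increases by $q-1$ along rising edges, by more than $q$ along falling edges, and by exactly $q$ along all others. Let $p_s = w(\Xi^{-1}(s))$ and $P_c = p_c + p_{c+1} + \hdots + p_{c+q-1}$, and put $\varepsilon = d^{7/8}/n$.

\begin{LEMMA} \label{lem:size}
For fixed $q$ and $c$, and $d$ sufficiently large, we have
\[ P_c = 1 + \frac{d}{h}\, p_c + O(\varepsilon) = 1 + \frac{d}{h}\, p_{c+q-1} + O(\varepsilon). \]
Moreover, at least $(P_c - O(\varepsilon)) M$ sets have $\Xi(X) \in [c, c+q-1]$.
\end{LEMMA}

\begin{proof}
Let $I = [c, c+q-1]$. Any set with $\Xi(X) \in I$ has $\card{\card{X} - h} \le z/2 + O(1) \le 0.6z$. Hence $\binom{n}{\card{X}} \ge (1 - O(z^2/n))M$, which gives the last assertion.

Now $P_c$ is the expected number of visits that $\Xi$ makes to $I$ along $\cC$. There are at most two visits, and there are exactly two if and only if $\cC$ contains a rising edge from the value $c$ to the value $c+q-1$. Given that $\cC$ contains a typical set $X$ with $\Xi(X) \in I$, the edge leaving $X$ is rising with probability $d/h + O(\varepsilon)$, and so is the edge entering $X$. For atypical sets these probabilities are $O(d/n)$. By Property 4, the probability of two visits is therefore both $\frac{d}{h} p_c + O(\varepsilon)$ and $\frac{d}{h} p_{c+q-1} + O(\varepsilon)$.

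If there is no visit, then $\cC$ jumps over $I$ along a falling edge. The lower end of this edge is an atypical set whose size is within $0.6z$ of $h$, and its direction lies in $J$. This has probability $O(d^{-2} \cdot d^2/n) = O(\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2chains}]
Suppose $\card{\cF} = M + t$ and $\Delta_2(\cF) \le d$. By Theorem \ref{thm:count} we have $tn/2 \le d(M+t)/2$, and so $\card{\cF} \le \frac{n}{n-d} M$.

For the lower bound we may assume $d$ is large, as otherwise the middle level suffices. Take $q = 2$ and $\cF = \Xi^{-1}(\{0,1\})$. Since $\Xi$ increases along every edge, each $2$-chain of $\cF$ is a rising edge from the value $0$ to the value $1$. Thus $\Delta_2(\cF) \le d$ by Property 3. Averaging the two formulas in Lemma \ref{lem:size} gives $P_0 = 1 + \frac{d}{n} P_0 + O(\varepsilon)$. Hence $P_0 = \frac{n}{n-d} + O(\varepsilon)$, and $\cF$ has the required size.
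\end{proof}

\section{Distributing $k$-chains} \label{sec:kchains}

From now on $k \ge 3$ is fixed. We begin with the constructions, and then show that some set always lies in about $h^{k-2}$ $k$-chains.

\subsection{Constructions}

Take $q = k$, and let $S$ be a fixed union of $k-1$ disjoint intervals, each of $k$ integers. By Lemma \ref{lem:size}, for any fixed $s$ the average of $P_{s+c}$ over $0 \le c < k$ is
\[ 1 + \frac{d}{kh} P_s + O(\varepsilon) \ge 1 + \frac{d}{kh} - O(\varepsilon). \]
Hence for some such $c$ the family $\cF_S = \Xi^{-1}(c + S)$ satisfies
\begin{equation} \label{eqn:size}
\card{\cF_S} \ge M_{k-1} + \left( \frac{k-1}{k} \cdot \frac{d}{h} - O(\varepsilon) \right) M.
\end{equation}
Deleting sets cannot increase $\Delta_k$, so it is enough to find families of \emph{at least} the required size.

\begin{proof}[Proof of Theorem \ref{thm:transition}(a)]
The lower bound follows from Theorem \ref{thm:count}. For the upper bound, write $\langle j, r \rangle = j(k+1) + r$ and take
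\[ S = \{ \langle j, r \rangle : 0 \le j \le k-2, \ 0 \le r \le k-1 \} \subset [0, k^2 - 3]. \]
By \eqref{eqn:size}, there is $d = (1+o(1)) \frac{k}{k-1} \cdot \frac{t}{M} h$ for which $\card{\cF_S} \ge M_{k-1} + t$. Note that $1 \ll d \ll \sqrt{n}$. We must show that each $X \in \cF_S$ lies in at most $(1+o(1)) d h^{k-2}$ $k$-chains.

Refine a $k$-chain through $X$ to a path with the same ends. If the path has $\ell$ edges, of which $\alpha$ are rising, then $k\ell - \alpha \le k^2 - 3$. As $\alpha \le \ell$, either $\ell = k-1$, or $\ell = k$ and $\alpha \ge 3$. Building the path outwards from $X$, we see that the second case gives $O(d^3 n^{k-3}) = o(d h^{k-2})$ chains.

Suppose $\ell = k-1$. Two of the $k$ values of $\Xi - c$ lie in the same interval of $S$, so some edge is rising and goes from $\langle j, 0 \rangle$ to $\langle j, k-1 \rangle$. The paths with a second direction in $J$ again number $O(d^3 n^{k-3})$. In the remaining paths every other edge adds exactly $k$, so the values of $\Xi - c$ are
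\[ \langle 0, j \rangle, \langle 1, j-1 \rangle, \hdots, \langle j, 0 \rangle, \ \langle j, k-1 \rangle, \langle j+1, k-2 \rangle, \hdots, \langle k-2, j+1 \rangle. \]
These sequences, for $0 \le j \le k-2$, partition $S$. Thus $\Xi(X)$ determines the places of both $X$ and the rising edge in the path, and there are at most $d (h+z)^{k-2}$ such paths.
\end{proof}

\subsection{Forcing many chains through one set}

Let $\card{\cF} = M_{k-1} + t$, and let $\cF'$ consist of its non-central members. Put $B = M_k - M_{k-1} \le M$. The quantity $w(X) - 1/B$ is non-positive on the $k-1$ middle levels and non-negative elsewhere, and it is at least $w(X)/2$ on non-central sets. Summing it over $\cF$ gives $w(\cF) \ge k - 1 + t/M + w(\cF')/2$. Since $\binom{N}{k} \ge \max\{ N-k+1, 0 \}$, the total weight of the $k$-chains of $\cF$ satisfies
\begin{equation} \label{eqn:lym}
\EE \binom{N}{k} \ge \frac{t}{M} + \frac{w(\cF')}{2} + \PP(N \le k-2).
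\end{equation}

Note also that a given $j$-chain of non-empty proper subsets of $X$ lies in the extension of $X$ with probability at most $(\card{X} - j)!/\card{X}!$. A symmetric bound holds for chains above $X$.

Given $\eta = o(1)$, call $X \in \cF$ \emph{steady} if it is central and $\PP(N = k-1 \mid X \in \cC) \ge 1 - \eta$. The numbers of members of $\cF$ below and above $X$ in its extension are independent, and their sum is usually $k-2$. So there is some $r \in [k-1]$ such that they equal $r-1$ and $k-1-r$ with probability at least $1 - 2\eta$. We call $r$ the \emph{position} of $X$. The bound in the previous paragraph now gives the following.

\begin{LEMMA} \label{lem:position}
Suppose $\emptyset, [n] \notin \cF$, and let $X$ be steady with position $r$. Then $\cF$ contains at least $(1-o(1)) h^{r-1}$ $(r-1)$-chains strictly below $X$, and at least $(1-o(1)) h^{k-1-r}$ $(k-1-r)$-chains strictly above $X$.
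\end{LEMMA}

\begin{proof}[Proof of Theorem \ref{thm:order}]
For the upper bound take $S = [0, k(k-1) - 1]$. A path between two members of $\cF_S$ has at most $k-1$ edges, and if it has exactly $k-1$ then one of them is rising. Hence $\Delta_k(\cF_S) = O(d n^{k-2})$. By \eqref{eqn:size} we may take $d = O(1 + tn/M)$ as long as $t \le M/5$. For larger $t$ we use the $k$ middle levels, which have $\Delta_k = O(n^{k-1})$.

Theorem \ref{thm:count} gives $\Delta_k(n,t) = \Omega(t n^{k-1}/M)$. It remains to show that $\Delta_k(\cF) \ge (1-o(1)) h^{k-2}$ whenever $\card{\cF} > M_{k-1}$, and we may assume $\Delta_k(\cF) \le h^{k-2}$. By Erd\H{o}s' theorem, $M_{k-1}$ sets span at least $M_{k-1} - M_{k-2}$ $(k-1)$-chains, so $\emptyset, [n] \notin \cF$.

Let $L = \EE \binom{N}{k} > 0$ and $\eta = n^{-1/2}$. By \eqref{eqn:lym} we have $w(\cF') \le 2L$ and $\EE[N \mathbf{1}_{N \ne k-1}] \le 2kL$. Thus the unsteady members of $\cF$ have weight $O(L\sqrt{n})$. Any $k$-chain $\sigma$ with an unsteady member has an unsteady member $X$ with $w(\sigma) = O(n^{1-k}) w(X)$. Indeed, if $\sigma$ is not entirely central, we take its smallest set if that is too small, and otherwise its largest. These chains therefore have total weight
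\[ O(L\sqrt{n}) \cdot h^{k-2} \cdot O(n^{1-k}) < L. \]
So some $k$-chain consists of steady sets, and two of them, $X \subset Y$, have the same position. Lemma \ref{lem:position}, applied below $X$ and above $Y$, gives $(1-o(1)) h^{k-2}$ $k$-chains through this pair.
\end{proof}

\section{Larger families} \label{sec:larger}

The construction for Theorem \ref{thm:transition}(a) breaks down when $d$ reaches $\sqrt{n}$, because of the unsaturated $k$-chains that pass along three rising edges. We now show that this obstacle is unavoidable. A family that spreads its $k$-chains evenly has to imitate the construction locally, and it then inherits these chains.

Suppose Theorem \ref{thm:transition}(b) is false. Then along a sequence $n \to \infty$ we have families $\cF$ of size $M_{k-1} + t$ such that $\gamma = \frac{k}{k-1} \cdot \frac{t}{M}$ satisfies
\begin{equation} \label{eqn:assume}
\gamma = o(1), \qquad 1/n = O(\gamma^2), \qquad \Delta_k(\cF) \le (1+o(1)) \gamma h^{k-1}.
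\end{equation}
We pass to subsequences freely. Only $o(M/n)$ sets are not central, so we may delete them from $\cF$.

\subsection{Flat edges and runs}

For $X \in \cF$, let $g(X)$ and $g'(X)$ be the expected numbers of saturated and unsaturated $k$-chains of $\cF$ through $X$ in the extension of $X$. A given chain contributes $(1+o(1)) h^{1-k}$ in the first case and $O(n^{-k})$ in the second, so
\begin{equation} \label{eqn:local}
g(X) + \Omega(n) g'(X) \le (1+o(1)) \gamma.
\end{equation}
Let $L$ and $L'$ be the total weights of the saturated and unsaturated $k$-chains of $\cF$. Summing \eqref{eqn:local} with weights gives $kL + \Omega(n) L' \le (1+o(1)) \gamma w(\cF)$. Since $w(\cF) \le k - 1 + L + L'$, we get $w(\cF) = k - 1 + o(1)$. Comparing with \eqref{eqn:lym}, we find
\begin{equation} \label{eqn:tight}
L = \left( \tfrac{k-1}{k} + o(1) \right) \gamma, \qquad L' = o(\gamma/n), \qquad \PP(N \le k-2) = o(\gamma),
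\end{equation}
and that $g(X) = (1+o(1)) \gamma$ outside a subfamily of weight $o(1)$.

Call a maximal chain \emph{bad} if $N \le k-2$ or if it contains an unsaturated $k$-chain of $\cF$. When $N \ge k+1$ it contains $\Omega(N)$ of these, so
\begin{equation} \label{eqn:bad}
\EE[N \mathbf{1}_{\cC \text{ is bad}}] = o(\gamma).
\end{equation}
By \eqref{eqn:local}, every $X \in \cF$ has $\PP(N \ge k \mid X \in \cC) = O(\gamma)$. Hence we can choose $\eta = o(1)$ so that the unsteady members of $\cF$ have weight $o(\gamma)$. Let $\cV_r$ be the family of steady sets of position $r$. Each $\cV_r$ has weight at most $1 + o(1)$, since a maximal chain has only one $r$th member of $\cF$. As $w(\cF) = k-1+o(1)$, each has weight $1 + o(1)$.

The extension of an edge from $\cV_r$ to $\cV_{r'}$ has $N = k + r - r'$ with probability $1 - o(1)$. By \eqref{eqn:bad}, apart from edges of total weight $o(\gamma)$, every edge within $\cF$ joins steady sets and has $r' \in \{r, r+1\}$. We call an edge within $\cV_r$ \emph{flat}, or \emph{$r$-flat}. Let $U(X)$ and $D(X)$ be the sets of directions of the flat edges with lower end $X$ and with upper end $X$, respectively. By Lemma \ref{lem:position} and \eqref{eqn:assume},
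\begin{equation} \label{eqn:degree}
\begin{gathered}
\card{U(X)}, \card{D(X)} \le (1+o(1)) \gamma h \text{ for every steady } X, \text{ and} \\
\text{every } X \in \cV_1 \text{ has at most } (1+o(1)) \gamma h \text{ lower neighbours in } \cF.
\end{gathered}
\end{equation}
We call a set of directions \emph{full} if it has size $(1+o(1)) \gamma h$. We write $A \approx A'$ if $\card{A \triangle A'} = o(\gamma n)$.

A \emph{run} is a path of $k$ steady sets with positions $1, \hdots, r, r, \hdots, k-1$ for some $r$. Any other path of $k$ steady sets whose positions rise by $0$ or $1$ starts above position $1$ or ends below position $k-1$, and so its extension is usually bad. Thus the saturated $k$-chains that are not runs have weight $o(\gamma)$. Conversely, the extension of a flat edge usually has $N = k$. So if $\phi_r$ is the weight of the $r$-flat edges, then the runs containing such an edge have weight $\phi_r + o(\gamma)$. These runs meet $\cV_r$ twice, and the other runs meet it once. Summing $w(X) g(X)$ over $\cV_r$ therefore gives $\gamma = L + \phi_r + o(\gamma)$, that is,
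\begin{equation} \label{eqn:flux}
\phi_r = (1/k + o(1)) \gamma \qquad \text{for every } r \in [k-1].
\end{equation}

\subsection{Random paths}

The rest of the argument follows short random paths near $\cF$. We write \emph{whp} for ``with probability $1 - o(1)$''. The letters $a, a', a_0, a_0'$ always denote independent uniformly random elements outside the current set, and $b$ denotes a uniformly random element inside it. Since $\gamma n \to \infty$, the random directions we use are whp distinct.

Call a random set or path \emph{spread} if, after discarding an event of probability $o(1)$, each outcome $\sigma$ has probability $O(w(\sigma))$. Call it \emph{weakly spread} if this holds with $O(w(\sigma)/\gamma)$. Both properties survive uniformly random steps and conditioning on an event of probability $\Omega(1)$. An edge is weakly spread if one end is spread and each direction then has conditional probability $O(1/(\gamma n))$. We record five facts.

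\begin{enumerate}
	\item[(F1)] If a weakly spread path of bounded length meets $\cF$, then whp its extension is not bad, its members in $\cF$ are steady, and its edges within $\cF$ raise the position by $0$ or $1$.
	\item[(F2)] A \emph{random $r$-flat edge} is one chosen with probability proportional to its weight. Its ends are spread, and whp its extension contains a run, whose other edges are spread. Any weakly spread $r$-flat edge has every property that a random one has whp.
	\item[(F3)] If $X$ is spread and $X' = X + a - b$, then whp either $X, X' \notin \cF$, or they lie in the same $\cV_r$ and satisfy $U(X) \approx U(X')$ and $D(X) \approx D(X')$.
	\item[(F4)] If $X \in \cF$ is spread, then whp $X$ is such that its extension contains a run through $X$ with probability $(1+o(1)) \gamma$.
	\item[(F5)] Call $X \in \cV_1$ \emph{loose} if at most half of its upper neighbours are in $\cF$, and call $X \in \cV_2$ \emph{loose} if at most half of its lower neighbours are. If $X \in \cV_1$ is spread and loose, then whp $U(X)$ is full. If $X \in \cV_2$ is spread and loose, then whp $D(X)$ is full.
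\end{enumerate}

Facts (F1), (F2) and (F4) restate the previous subsection. In (F2) we use \eqref{eqn:degree} to see that the ends are spread, and \eqref{eqn:flux} to see that a weakly spread $r$-flat edge has bounded density with respect to a random one.

To prove (F3), view $\cC$ as an ordering of $[n]$. Swapping its $s$th and $(s+1)$st elements changes only the set of size $s$. Call $s$ \emph{unstable} if this changes whether that set lies in $\cF$. Perform the swaps for even $s$ independently, each with probability $1/2$. The resulting chain is uniformly distributed, and if some even $s$ is unstable then it has $N \ne k-1$ with probability at least $1/2$. So an unstable even $s$ exists with probability $O(\gamma)$. The number of them is at most the value of $N$ for $\cC$ plus its value after all the even swaps, and $\EE[N \mathbf{1}_{N \ge k}] = O(\gamma)$. Hence the expected number of unstable even $s$ is $O(\gamma)$, and the same holds for odd $s$.

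It follows that whp $X \in \cF$ if and only if $X' \in \cF$. In that case whp both sets are steady, and they have the same position because their extensions can be coupled to agree elsewhere. Applying this to both ends of a random flat edge shows that the move $+a-b$ whp keeps it flat. The move is reversible, so (F3) follows.

By (F3), for a spread edge with lower end in $\cV_1$, whp the lower end is loose exactly when the upper end is outside $\cF$. The symmetric statement holds for a spread edge with upper end in $\cV_2$. In particular, by (F2),
\begin{equation} \label{eqn:notloose}
\text{the runs whose edge from $\cV_1$ to $\cV_2$ has a loose end have weight } o(\gamma).
\end{equation}
In a run, a member of $\cV_1$ that is not on this edge is the lower end of the flat edge. Likewise, a member of $\cV_2$ that is not on this edge is the upper end of the flat edge. Thus (F5) follows from (F4).

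\subsection{The local structure}

\begin{LEMMA} \label{lem:structure}
Let $(X,Y)$ be a random $1$-flat edge. Then whp $D(Y)$ and $U(X)$ are full, $X$ is loose, and $W = X + a + a'$ is a loose member of $\cV_2$ with $D(W)$ full. Moreover, the upper end of a random $2$-flat edge is whp loose.
\end{LEMMA}

\begin{proof}
Let $g^-$ be the probability that the extension of $Y$ has a member of $\cF$ below $Y$, and let $g^+$ be the probability that it has at least $k-1$ above $Y$. If both events occur, there is an unsaturated $k$-chain through $Y$. So $g^- g^+ \le g'(Y) = O(\gamma^3)$ by \eqref{eqn:assume} and \eqref{eqn:local}. By \eqref{eqn:flux}, whp $\card{D(Y)} \ge \gamma^{3/2} n$, and then $g^+ = O(\gamma^{3/2})$. Hence the runs that start at $Y$ contribute only $o(\gamma)$ in (F4), and $D(Y)$ is full.

By (F2), whp $Z = Y + a \in \cV_2$. Suppose that $X + a \in \cF$ with probability $\Omega(1)$. On this event, whp $(X + a, Z)$ is a weakly spread $2$-flat edge, so $\card{D(Z)} = \Omega(\gamma n)$ with probability $\Omega(1)$. By (F3), whp almost all lower neighbours $Z - b$ lie in $\cV_1$ and have $D(Z-b)$ full. Lemma \ref{lem:position} then gives $(1-o(1)) \gamma h^{k-1}$ $k$-chains through $Z$ whose second set is in $\cV_1$. It gives a further $\Omega(\gamma n^{k-1})$ whose second set is $Z - j$ with $j \in D(Z)$. This contradicts \eqref{eqn:assume}. So whp $X + a \notin \cF$ and $X$ is loose, and $U(X)$ is full by (F5).

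Now consider the weakly spread path $X, \ X+a, \ W, \ Y+a+a'$. The extension of $Y$ whp has $k-2$ members of $\cF$ above $Y$, one of which is $Y + a$. So the extension of our path whp has $k-3$ members from $Y+a+a'$ upwards, and none below $X$. By (F1), whp $W \in \cF$. Since $W$ is spread and $X + a \notin \cF$, whp $W$ is a loose member of $\cV_2$, and $D(W)$ is full by (F5).

Finally, by \eqref{eqn:degree} and \eqref{eqn:flux}, each outcome of $X$ has probability at most $k + o(1)$ times its weight. The same is therefore true of $W$. Hence the loose members of $\cV_2$ for which $D(\cdot)$ is full have weight at least $1/k - o(1)$. By \eqref{eqn:flux}, they are the upper ends of $2$-flat edges of total weight $(1-o(1)) \phi_2$.
\end{proof}

The next lemma says that flat edges survive sideways moves even in rather exceptional directions.

\begin{LEMMA} \label{lem:sideways}
Let $Y \in \cV_1$ be spread with $\card{D(Y)} = \Omega(\gamma n)$, and let $(Y - e, Y)$ be a weakly spread edge with $Y - e \notin \cF$. Then whp $Y - e + a \in \cV_1$, and $Y - e + a - j \in \cF$ for all but $o(\gamma n)$ directions $j \in D(Y)$.
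\end{LEMMA}

\begin{proof}
Choose $j \in D(Y)$ uniformly and put $X = Y - j$. Then $(X,Y)$ is a weakly spread $1$-flat edge, so whp $Y + a \in \cV_2$ and Lemma \ref{lem:structure} applies.

By (F1) for the edge $(Y-e, Y)$, whp the extension of $Y - e$ has no member of $\cF$ below $Y-e$, since such a member would begin an unsaturated $k$-chain. Now (F1) for the path $Y-e, \ Y-e+a, \ Y+a$ gives $Y - e + a \in \cF$. Then (F1) for the first edge of this path shows that whp $k-2$ members lie above $Y-e+a$, so this set is in $\cV_1$.

Each outcome of $(Y,e,j)$ has probability $O(w(Y)/(\gamma n)^2)$, and given $X$ there are $O(\gamma n)$ choices of $j$. So the edge $(X-e, X)$ is weakly spread. Whp $X - e \notin \cF$, for otherwise this would be a $1$-flat edge with the loose upper end $X$, contrary to \eqref{eqn:notloose}. As before, whp no member of $\cF$ lies below $X - e$ in its extension. In the weakly spread path $X-e, \ X-e+a, \ X+a, \ X+a+a'$, whp the third set is outside $\cF$ and the fourth is in $\cV_2$. So (F1) gives $X - e + a \in \cF$ whp, and Markov's inequality completes the proof.
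\end{proof}

We can now show that flat directions behave additively, as the rising directions do in the construction.

\begin{LEMMA} \label{lem:additive}
Let $(X,Y)$ be a random $1$-flat edge, and let $j \in D(Y)$ be uniformly random. Then whp $U(Y - j) \approx U(X)$.
\end{LEMMA}

\begin{proof}
Write $Y = X + i$, so that $i$ is uniform in $U(X)$. We first choose $j$ in another way: uniformly from $D(X + a_0 + a_0')$, and independently of $i$ given $X$. This set of directions is whp full, by Lemma \ref{lem:structure}. Put $Q = X - j + a$ and $P = Q + a'$. By (F3), whp $(P, P+j)$ is a $2$-flat edge. The path $Q, P, P+j$ is weakly spread. So by (F2) and \eqref{eqn:notloose}, $Q$ is spread, and whp it is a member of $\cV_1$ that is not loose.

The edge $(Y-j, Y)$ is weakly spread. Suppose $Y - j \notin \cF$ with probability $\Omega(1)$, and condition on this. By Lemma \ref{lem:sideways}, whp $Q + i = Y - j + a \in \cV_1$. Then $(Q, Q+i)$ is a weakly spread $1$-flat edge whose lower end is not loose, which contradicts Lemma \ref{lem:structure}. So whp $Y - j \in \cF$, and $j \in D(Y)$ by (F1). As $D(Y)$ is full, we get $D(Y) \approx D(X + a_0 + a_0')$. Thus the two ways of choosing $j$ can be coupled to agree whp.

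Let $X' = Y - j$. By Lemma \ref{lem:structure} for the edge $(X', Y)$, whp $P + i = X' + a + a' \in \cV_2$, that is, $i \in U(P)$. Here $i$ is uniform in the full set $U(X)$ and is independent of $P$ given $X$. So \eqref{eqn:degree} gives $U(X) \approx U(P)$ whp. With the original choice of $j$, the sets $X$ and $X'$ are exchangeable, and $P = (X \cap X') + a + a'$ is symmetric in them. Hence whp $U(X') \approx U(P)$ as well.
\end{proof}

\subsection{Finding unsaturated chains}

\begin{proof}[Proof of Theorem \ref{thm:transition}(b)]
Let $(X,Y)$ be a random $1$-flat edge. Choose $i' \in U(X)$ uniformly and put $T = Y + i'$. The edge $(Y,T)$ is weakly spread. By Lemma \ref{lem:additive}, whp
\begin{equation} \label{eqn:parallel}
T - j \in \cV_1 \text{ for all but } o(\gamma n) \text{ directions } j \in D(Y).
\end{equation}

Let $p(T)$ be the probability that the extension of $T$ has at least $k-2$ members of $\cF$ above $T$. Together with $X$ and $Y$, such members form an unsaturated $k$-chain. After discarding an event of probability $o(1)$, each outcome of the path $X, Y, T$ has probability $O(\gamma^{-2})$ times its weight. So $L' \ge \Omega(\gamma^2)\, \EE\, p(T)$ on the remaining event. By \eqref{eqn:assume} and \eqref{eqn:tight} we have $L' = o(\gamma^3)$, and hence whp
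\begin{equation} \label{eqn:above}
p(T) = o(\gamma).
\end{equation}
By (F1) for the edge $(Y,T)$, it follows that whp $T \in \cV_2$.

\medskip

We claim that, after conditioning on an event of probability $\Omega(1)$, we can choose a second lower neighbour $Y' = T - e$ of $T$ such that, with $R = Y \cap Y'$:
\begin{enumerate}
	\item $Y'$ is spread, and whp $Y' \in \cV_1$ and $D(Y')$ is full;
	\item the edges $(R,Y)$ and $(R,Y')$ are weakly spread;
	\item given $Y$ and $T$, each value of $e$ has probability $o(1/(\gamma n))$.
\end{enumerate}

Discard an event of probability $o(1)$ so that the spreadness bounds for $Y$ and $(Y,T)$ hold for every outcome. Let $\pi(T)$ be the probability of the outcome $T$. Passing to a subsequence, one of the following two cases holds.

First suppose that for some $K \to \infty$ we have $\pi(T) \ge K w(T)$ with probability $\Omega(1)$. Condition on this, and let $Y'$ be an independent copy of $Y$ given $T$. Each value of $e$ has conditional probability $O(1/(K \gamma n))$. This gives Property 3, and it shows that $(R,Y)$ is weakly spread. The rest follows from the symmetry between $Y$ and $Y'$.

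Otherwise, for some constant $K$ we have $\pi(T) \le K w(T)$ with probability $\Omega(1)$. Condition on this, so that $T$ is spread, and choose $e \in Y$ uniformly. Then $Y'$ is spread, and Properties 2 and 3 are clear. Whp neither $R$ nor any set below it in its extension lies in $\cF$. So (F1) for the path $R, Y', T$ gives $Y' \in \cF$, and whp $T$ is not loose. By the last part of Lemma \ref{lem:structure}, whp $\card{D(T)} = o(\gamma n)$. Together with \eqref{eqn:above}, this shows that the runs through $T$ whose flat edge is not $1$-flat contribute only $o(\gamma)$ in (F4). In view of \eqref{eqn:degree}, almost every lower neighbour of $T$ must then lie in $\cV_1$ and have $D(\cdot)$ full. This is Property 1, and the claim is proved.

\medskip

By \eqref{eqn:degree}, each member of $\cV_1$ has $O(\gamma n)$ lower neighbours in $\cF$. So Property 3 shows that whp $R = Y - e \notin \cF$. With \eqref{eqn:parallel}, it also shows that whp $Y' - j = (T - j) - e \notin \cF$ for all but $o(\gamma n)$ directions $j \in D(Y)$. Hence $\card{D(Y) \cap D(Y')} = o(\gamma n)$.

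Now apply Lemma \ref{lem:sideways} to both $(R,Y)$ and $(R,Y')$. Whp the set $R + a$ lies in $\cV_1$ and has at least
\[ \card{D(Y) \cup D(Y')} - o(\gamma n) = (2 - o(1)) \gamma h \]
lower neighbours in $\cF$. This contradicts \eqref{eqn:degree}, and completes the proof.
\end{proof}

\section{Concluding remarks and open problems} \label{sec:conclusion}

Our answer to the local problem is asymptotic, and it covers only families no larger than the $k$ middle levels. In these respects it falls short of the exact theorems of Kleitman and Samotij for the total number of chains. For $2$-chains, Theorem \ref{thm:2chains} gives the order of the excess over Sperner's bound for every large $d$, but it gives the leading constant only as $d \to \infty$. It would be interesting to find the constant for each fixed $d$, and to extend the theorem past two levels.

For $k \ge 3$, two constants remain unknown. The first is the coefficient of $n^{k-2}$ in $\Delta_k(n,1)$. The second is the ratio $\Delta_k(n,t)/A_k(n,t)$ for $M/\sqrt{n} \ll t \ll M$. We have shown that this ratio is bounded and bounded away from $1$, but our proof is by contradiction and gives no explicit value of $\delta$. We also do not know how the ratio varies across the window $t = \Theta(M/\sqrt{n})$.

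\appendix

\section{The rounding proposition} \label{app:rounding}

We build $\Psi$ by rounding a small multiple of $\card{X}$ separately on each of many blocks. At a typical set, the right proportion of the blocks are then about to be rounded up. The exceptional sets are too common to delete when $d$ is small, so we flatten the function there instead.

We use Hoeffding's inequality \cite{hoeffding}. A sum of $s$ independent random variables, each confined to an interval of length $B$, differs from its mean by at least $\lambda$ with probability at most $2\exp(-2\lambda^2/(sB^2))$. The same bound holds for $s$ samples drawn without replacement.

\begin{proof}[Proof of Proposition \ref{prop:rounding}]
Put
\[ m = \min\{ n, \lceil d^{8/7} \rceil \}, \quad s = \lceil d^{6/7} \rceil, \quad B = 2d^{2/7}, \quad R = d^{4/7} \log d, \quad d' = d - \tfrac12 d^{7/8}, \]
and let $\rho = 2d'/m \le 1$. Split $J = [m]$ into blocks $J_1, \hdots, J_s$, each of size at most $B$. Choose $\theta_1, \hdots, \theta_s \in [0,1)$ independently and uniformly, and for $x \subseteq J$ define
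\[ \Psi_0(x) = \sum_{l=1}^{s} \floor{ \rho \card{x \cap J_l} + \theta_l } - \floor{d'}. \]
Along each edge of $2^J$ this increases by $0$ or $1$. Let $u(x)$ and $v(x)$ count the edges along which it increases that have lower end $x$ and upper end $x$, respectively. Each of $u(x)$ and $v(x)$ is a sum of $s$ terms in $[0,B]$, with the $l$th term depending only on $x \cap J_l$ and $\theta_l$. In particular, changing one element of $x$ changes $u$ and $v$ by at most $B$. For fixed $x$, averaging over the $\theta_l$ gives
\[ \EE \Psi_0(x) = \rho \left( \card{x} - \tfrac{m}{2} \right) + O(1), \qquad \EE u(x) = \rho (m - \card{x}), \qquad \EE v(x) = \rho \card{x}. \]

Call $x$ \emph{good} if
\[ \card{\card{x} - m/2} \le R, \qquad \card{\Psi_0(x)} \le z, \qquad \card{u(x) - d'} \le RB, \qquad \card{v(x) - d'} \le RB. \]
Let $\mathcal{D}$ and $\mathcal{U}$ be the down-set and the up-set of $2^J$ generated by the good sets. For $x = X \cap J$, define
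\[ \Psi(X) = \begin{cases} \Psi_0(x) & \text{if } x \in \mathcal{D} \cap \mathcal{U}, \\ z & \text{if } x \in \mathcal{D} \setminus \mathcal{U}, \\ -z & \text{if } x \notin \mathcal{D}. \end{cases} \]
Property 1 is clear. A member of $\mathcal{D} \cap \mathcal{U}$ lies between two good sets, and so is within distance $2R$ of both. Hence it has $\card{\Psi_0} \le z$ and $u, v \le d' + 3RB \le d$. In particular $\card{\Psi} \le z$ everywhere.

Consider an edge $(x,y)$ of $2^J$. If $y \notin \mathcal{D}$, then $\Psi$ takes its least value at $y$. If $y \in \mathcal{D}$ and $x \notin \mathcal{U}$, then $\Psi$ takes its greatest value at $x$. In every other case both ends lie in $\mathcal{D} \cap \mathcal{U}$. So $\Psi$ can increase only along edges within $\mathcal{D} \cap \mathcal{U}$, where it agrees with $\Psi_0$. This proves Properties 2 and 3.

If $x = X \cap J$ and all its neighbours are good, then $X$ is typical, since $d' - RB \ge d - d^{7/8}$. Let $X$ be a uniformly random set of size $h + y$, where $\card{y} \le 0.6z$, and write $\card{x} = m/2 + ym/n + \xi$. If $m = n$, then $\xi = 0$. Otherwise $\rho \le 2d^{-1/7}$, and with probability $1 - e^{-\Omega(\log^2 d)}$ we have $\card{\xi} \le R/2$, so that $\rho \card{\xi} = o(z)$. For such $x$ we have
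\[ \card{\card{x} - m/2} \le R - 1, \qquad \card{\EE \Psi_0(x)} \le 0.7z, \qquad \card{\EE u(x) - d'}, \ \card{\EE v(x) - d'} \le R. \]
By Hoeffding's inequality for the $\theta_l$, the bounds $\card{\Psi_0(x)} \le 0.9z$ and $\card{u(x) - d'}, \card{v(x) - d'} \le RB/2$ fail with probability at most $e^{-\Omega(z^2/s)} + e^{-\Omega(R^2/s)} = e^{-\Omega(d^{1/56})}$. When they hold, $x$ and all its neighbours are good.

There are at most $2z$ values of $y$. So the expected weight of the atypical sets in Property 4 is at most $d^{-2}$ for large $d$, and some choice of the $\theta_l$ achieves this bound.
\end{proof}

\end{document}
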